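\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\LL}{\mathcal L^N}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title[Relaxed optimal design problems in $BV^k$]{Explicit integral representation for relaxed optimal design problems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
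We compute the relaxation of a multi-phase optimal design energy with linear growth in $\nabla^ku$, $k\ge2$. The bulk density may depend on the position and on all lower-order derivatives, and the interfacial energy may be anisotropic. The relaxed bulk and Cantor densities are the $k$-quasiconvex envelope and its recession function. The surface density is given by a cell formula in the original densities.

For $k=2$ this proves an identity of which Barroso and Zappale obtained one inequality. For a single phase it gives a higher-order version of the relaxation theorem of Fonseca and M\"uller. The main tool is a truncation of $W^{k,1}$ sequences on sets of small perimeter.

\smallskip
\noindent 2020 AMS subject classifications: 49J45, 49Q20, 26B25.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Energies that grow linearly in the second gradient of the deformation are used to describe plastic plates, martensitic microstructures and structured deformations. Their minimising sequences develop kinks, so the natural setting is the space $BH$ of fields with bounded hessian \cite{D}. If the body consists of several components whose arrangement is also unknown, and the interfaces are penalised as in \cite{AB}, one arrives at optimal design energies such as
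\begin{equation}\label{model}
\int_\Omega\big[\chi W_1(\nabla^2u)+(1-\chi)W_0(\nabla^2u)\big]\,dx+|D\chi|(\Omega),\qquad \chi\in BV(\Omega;\{0,1\}).
\end{equation}
Here the $W_i$ are continuous and $\alpha|\xi|\le W_i(\xi)\le\beta(1+|\xi|)$.

Barroso and Zappale \cite[Theorem 1.1]{BZ} represent the relaxation of \eqref{model} as the sum of a bulk, a Cantor and a surface integral. Their surface density $g$ is defined through Dirichlet problems for the relaxed functional itself. Under the additional hypothesis
\begin{equation}\label{rate}
|W_i(\xi)-W_i^\infty(\xi)|\le c\,(1+|\xi|^{1-\gamma})\quad\text{for some }\gamma\in(0,1],
\end{equation}
they describe $g$ by means of sequences and bound it from below by a cell formula $K$, see \cite[Propositions 4.8 and A.2]{BZ}. The opposite inequality is left open. For general densities depending also on $x$, $u$ and $\nabla u$, the representation in \cite[Remark 4.7]{BZ} is implicit and is restricted to fields without Cantor part.

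In this paper we identify all three densities for such general energies, of any order and with any number of phases. Let $\Omega\subset\R^N$ be open and bounded, let $k\ge2$, and let $T\subset\R$ be a finite set of labels. Denote by $X_i$ the space of symmetric $i$-linear maps from $(\R^N)^i$ to $\R^d$, and put
\[
Ju:=(u,\nabla u,\dots,\nabla^{k-2}u),\qquad Y:=X_0\times\dots\times X_{k-2}.
\]
Let $BV^k$ be the space of those $u\in W^{k-1,1}$ with $\nabla^{k-1}u\in BV$, so that $BV^2=BH$. For $A$ open we set
\[
\cW(A):=BV(A;T)\times W^{k,1}(A;\R^d),\qquad \cX(A):=BV(A;T)\times BV^k(A;\R^d).
\]
Convergence of pairs always means convergence in $L^1\times W^{k-1,1}$. The energy of $(\chi,u)\in\cW(A)$ is
\[
F(\chi,u;A):=\int_Af(x,\chi,Ju,\nabla^{k-1}u,\nabla^ku)\,dx+\int_{A\cap S_\chi}\psi(x,\chi^+,\chi^-,\nu_\chi)\,d\HH,
\]
and its relaxation is
\[
\cF(\chi,u;A):=\inf\Big\{\liminf_{n\to\infty}F(\chi_n,u_n;A):(\chi_n,u_n)\in\cW(A),\ (\chi_n,u_n)\to(\chi,u)\text{ in }A\Big\}.
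\]
The functions $f:\Omega\times T\times Y\times X_{k-1}\times X_k\to[0,\infty)$ and $\psi:\Omega\times T\times T\times\mathbb S^{N-1}\to[0,\infty)$ are assumed to be continuous and to satisfy the following conditions.
\begin{itemize}
\item[(H1)] There are $\alpha,\beta>0$ such that
\[
\alpha|\xi|\le f(x,q,y,w,\xi)\le\beta(1+|\xi|),\qquad \alpha\le\psi(x,a,b,\nu)=\psi(x,b,a,-\nu)\le\beta.
\]
\item[(H2)] For each compact subset of $\Omega\times Y\times X_{k-1}$ there is a modulus of continuity $\omega$ such that, for $(x,y,w)$ and $(x',y',w')$ in that set,
\[
|f(x,q,y,w,\xi)-f(x',q,y',w',\xi)|\le\omega(|x-x'|+|y-y'|+|w-w'|)(1+|\xi|).
\]
\end{itemize}
No convexity or ellipticity is required. For \eqref{model}, condition (H2) holds trivially.

Let $a,b\in T$, $\nu\in\mathbb S^{N-1}$ and $C,D\in X_{k-1}$, with $C-D=P\otimes\nu^{\otimes(k-1)}$ for some $P\in\R^d$. Define
\[
(\chi_{a,b,\nu},u_{C,D,\nu})(z):=\begin{cases}\big(a,\ C(z,\dots,z)/(k-1)!\big)&\text{if }z\cdot\nu\ge0,\\ \big(b,\ D(z,\dots,z)/(k-1)!\big)&\text{if }z\cdot\nu<0.\end{cases}
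\]
Let $Q_\nu$ be an open unit cube centred at $0$ with two faces orthogonal to $\nu$. The admissible class $\cA=\cA(a,b,C,D,\nu)$ consists of the pairs $(\theta,v)\in\cW(Q_\nu)$ that have the traces of $(\chi_{a,b,\nu},u_{C,D,\nu})$ on $\partial Q_\nu$. By the traces of $v$ we always mean those of $v,\nabla v,\dots,\nabla^{k-1}v$. For a fixed $x\in\Omega$ and a density $h=h(q,w,\xi)$ put
\begin{gather*}
\Phi[h](\theta,v):=\int_{Q_\nu}h(\theta,\nabla^{k-1}v,\nabla^kv)\,dz+\int_{Q_\nu\cap S_\theta}\psi(x,\theta^+,\theta^-,\nu_\theta)\,d\HH(z),\\
K[h]=K[h](x,a,b,C,D,\nu):=\inf\big\{\Phi[h](\theta,v):(\theta,v)\in\cA\big\}.
\end{gather*}
We write $f_{x,y}:=f(x,\cdot,y,\cdot,\cdot)$. The $k$-quasiconvex envelope $Q^kh$ and the operations
\[
h^t(\xi):=\frac{h(t\xi)}t,\qquad h^\infty:=\limsup_{t\to\infty}h^t,\qquad h_\infty:=\liminf_{t\to\infty}h^t
\]
always refer to the last variable.

\begin{Theorem}\label{main}
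Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[i)] For all $x\in\Omega$, $y\in Y$ and $(a,b,C,D,\nu)$ as above, the limit
\begin{equation}\label{gdef}
g(x,y,a,b,C,D,\nu):=\lim_{t\to\infty}K[f_{x,y}^{\,t}](x,a,b,C,D,\nu)
\end{equation}
exists and does not depend on the choice of $Q_\nu$.
\item[ii)] For every $(\chi,u)\in\cX(\Omega)$ and every open set $A\subset\Omega$,
\begin{align*}
\cF(\chi,u;A)={}&\int_AQ^kf(x,\chi,Ju,\nabla^{k-1}u,\nabla^ku)\,dx\\
&+\int_A(Q^kf)^\infty\Big(x,\chi,Ju,\nabla^{k-1}u,\frac{dD^c(\nabla^{k-1}u)}{d|D^c(\nabla^{k-1}u)|}\Big)\,d|D^c(\nabla^{k-1}u)|\\
&+\int_{A\cap(S_\chi\cup S_{\nabla^{k-1}u})}g\big(x,Ju,\chi^+,\chi^-,(\nabla^{k-1}u)^+,(\nabla^{k-1}u)^-,\nu\big)\,d\HH.
\end{align*}
\item[iii)] One has $K[(Q^kf_{x,y})_\infty]\le g(x,y,\cdot)\le K[(Q^kf_{x,y})^\infty]$. In particular, if $(Q^kf_{x,y})^t$ converges pointwise as $t\to\infty$, then $g(x,y,\cdot)=K[(Q^kf_{x,y})^\infty]$.
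\end{itemize}
\end{Theorem}

For the energy \eqref{model} we have $f(q,\xi)=W_q(\xi)$ and $\psi\equiv1$. Then $K[(Q^2f)^\infty]$ is the function $K$ of \cite{BZ}, the boundary condition being imposed on the field and on its gradient.

\begin{Corollary}\label{cor}
For the energy \eqref{model}, the identity $g=K[(Q^2f)^\infty]$ holds whenever $\lim_{t\to\infty}Q^2W_i(t\xi)/t$ exists for $i=0,1$ and all $\xi$. In particular, it holds under \eqref{rate}.
\end{Corollary}

The identity may fail if these limits do not exist, see Example \ref{ex2}. Thus \eqref{gdef} cannot in general be replaced by the recession cell formula.

The lower bound for the bulk and Cantor terms needs only local, one-sided assumptions, which allow void phases. Given $(x_0,q_0,y_0,w_0)$, write $f_0:=f(x_0,q_0,y_0,w_0,\cdot)$ and consider the following condition.
\begin{itemize}
\item[(L)] The function $f_0$ is continuous, and there are $c_0>0$ and a modulus of continuity $\omega$, both depending on the point, such that for all $(x,y,w,\xi)$
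\begin{gather*}
|\xi|/c_0-c_0\le f_0(\xi)\le c_0(1+|\xi|),\\
f(x,q_0,y,w,\xi)\ge f_0(\xi)-\omega(|x-x_0|+|y-y_0|+|w-w_0|)(1+|\xi|).
\end{gather*}
\end{itemize}

\begin{Theorem}\label{lsc}
Let $\psi$ be as in {\rm(H1)}. Let $f\ge0$ be a Borel function such that, at every $(x_0,q_0,y_0,w_0)$, either $f_0\equiv0$ or {\rm(L)} holds. If $(\chi_n,u_n)\in\cW(\Omega)$ converge to $(\chi,u)\in\cX(\Omega)$, then $\liminf_nF(\chi_n,u_n;\Omega)$ is at least the sum of the first two integrals in Theorem \ref{main} ii), with $A=\Omega$.

In particular, if there is one phase and $f$ is $k$-quasiconvex in $\xi$, then $F$ is lower semi-continuous on $W^{k,1}(\Omega;\R^d)$ with respect to $W^{k-1,1}$ convergence.
\end{Theorem}

We now compare these statements with earlier work. For first-order energies with one phase, the relaxation is due to Ambrosio and Dal Maso \cite{ADM} and, with dependence on $(x,u)$, to Fonseca and M\"uller \cite{FM}; see also \cite{BFM,FL,RS}. Condition (L) is modelled on \cite{FL}. First-order optimal design problems are treated in \cite{CZ} in $BV$ and in \cite{BMZ} in $BD$. At higher order, the one-phase results in \cite{ADC,ADR,H} concern densities that do not depend on $u,\dots,\nabla^{k-1}u$, and the inclusion of these variables is named as a goal in \cite{H}. The global methods of Fonseca, Hagerty and Paroni \cite{FHP} and, for $\mathbb C$-elliptic operators, of D'Elia and Zappale \cite{DZ} allow such a dependence. They give the densities in terms of the relaxed functional, for fields without Cantor part. Lower semi-continuity in $W^{k,1}$ for $k$-quasiconvex integrands with general lower-order dependence was left open by Fonseca, Leoni, Mal\'y and Paroni \cite{FLMP}. Theorem \ref{lsc} settles the locally coercive case. It says nothing about densities $f_0$ that are neither coercive nor zero.

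The main difficulty is to freeze $\chi$ and the lower-order variables after a blow-up. They differ appreciably from their limits only on sets of small measure, but under linear growth such sets may carry all the energy. For $k=1$ one truncates the values of $u$. For $k\ge2$ a truncation of $\nabla^{k-1}u$ is no longer a gradient. In \cite[Propositions 4.1 and 4.2]{BZ} the phase is frozen by an appeal to the biting lemma, which by itself gives no control on the bitten sets. We therefore give an independent argument, and use no result of \cite{BZ}. It rests on the fact that the exceptional sets also have small \emph{perimeter}. Proposition \ref{removal} shows that a $W^{k,1}$ sequence can be modified around such sets so that its $k$th gradients there tend to zero in $L^1$.

The proof of that proposition builds on the Lipschitz truncation method \cite{AF}, in the form used in \cite{Am} for $SBV$ functions, and on the partition of unity of Harvey and Polking \cite{HP}. Related approximations with control on the perimeter of an exceptional set appear in \cite{JL,CCS}. The rest of our argument combines the blow-up method of \cite{FM} with an idea from the global method of \cite{BFM}.

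Section \ref{prelim} collects notation and known facts. Section \ref{aux} contains the properties of $\cF$ and the truncation result. The theorems are proved in Section \ref{proofs}, and the Appendix contains two examples concerning $g$.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
All tensor spaces carry the Euclidean norm, and $|E|:=\LL(E)$. The letter $Q$ denotes an open unit cube centred at the origin, with any orientation, and $c$ is a constant that may change from line to line. A modulus of continuity is a non-decreasing function $\omega\ge 0$ with $\omega(0^+)=0$. We write $D^ku:=D(\nabla^{k-1}u)$ and
\[
\lambda_{\chi,u}:=\LL+|D\chi|+|D^ku|.
\]
A sequence $(\chi_j,u_j)\in\cX(A)$ is \emph{bounded} if $\sup_j\lambda_{\chi_j,u_j}(A)<\infty$. A bounded sequence in $\cX(Q)$ is \emph{tight} if
\[
\lim_{s\to1^-}\limsup_{j\to\infty}\lambda_{\chi_j,u_j}(Q\setminus sQ)=0.
\]

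\subsection{BV fields and sets of finite perimeter}
We use the notation and the standard results of \cite[Chapter 3]{AFP}. In particular, $S_w$ is the approximate discontinuity set of $w$, and pointwise values are approximate limits. Since $T$ is finite, $|D\chi|$ is comparable to $\HH\lfloor S_\chi$ for $\chi\in BV(A;T)$. By the coarea formula, if $0\le h\in BV(Q)$ and $s>0$, there is $s'\in(s,2s)$ such that
\begin{equation}\label{coarea}
|\{h>s'\}|+\Per(\{h>s'\};Q)\le\|h\|_{BV(Q)}/s.
\end{equation}

We also need two facts about a positive Radon measure $\sigma$.
\begin{itemize}
\item (Morse's covering theorem, \cite[Chapter 1]{FLbook}.) Suppose that every point of a set $B$ is the centre of arbitrarily small closed cubes, of any orientation, from a given family. Then a countable disjoint subfamily covers $B$ up to a $\sigma$-null set.
\item (\cite[Proposition 2.2]{ADM}.) If $\mu$ is a Radon measure, then for $\sigma$-a.e.\ $x$ the ratio $\mu(x+\e Q)/\sigma(x+\e Q)$ tends to $\frac{d\mu}{d\sigma}(x)$ as $\e\to0^+$, simultaneously for all cubes $Q$.
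\end{itemize}

\subsection{$BV^k$ fields}
A tensor in $X_k$ of the form $B\otimes\nu$ equals $P\otimes\nu^{\otimes k}$ for some $P\in\R^d$, by symmetry. Hence the jumps of $\nabla^{k-1}u$ have the form $P\otimes\nu^{\otimes(k-1)}$. Likewise, by Alberti's rank-one theorem \cite{Al}, the polar of $D^c(\nabla^{k-1}u)$ has the form $P\otimes\nu^{\otimes k}$ almost everywhere. If $u,v\in BV^k(Q;\R^d)$ have the same traces, then $v-u$, extended by zero, lies in $BV^k(\R^N;\R^d)$ and its $k$th derivative does not charge $\partial Q$.

\begin{Lemma}\label{smooth}
Let $A$ be open and bounded, and let $u\in BV^k(A;\R^d)$. There are $u_n\in W^{k,1}(A;\R^d)$ with $u_n\to u$ in $W^{k-1,1}$ and $|D^ku_n|(A)\to|D^ku|(A)$. If $A$ is a cube, the $u_n$ have the traces of $u$.
\end{Lemma}

\begin{proof}
This is the Meyers--Serrin construction. Take a locally finite partition of unity $\{\varphi_i\}\subset C_c^\infty(A)$ and set $u_n:=u+\sum_i\varphi_i(\varrho_i*u-u)$. The mollifiers $\varrho_i$ are chosen so that
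\[
\|\varphi_i\|_{C^k}\|\varrho_i*u-u\|_{W^{k-1,1}(\{\varphi_i>0\})}\le\frac{2^{-i}}n,\qquad \int\varphi_i\,(\varrho_i*|D^ku|)\,dx\le\int\varphi_i\,d|D^ku|+\frac{2^{-i}}n.
\]
By Leibniz's rule, $\|u_n-u\|_{W^{k-1,1}}\le c/n$ and $|D^ku_n|(A)\le|D^ku|(A)+c/n$. The series converges in the $BV^k$ norm and its terms have compact support, so the traces are unchanged.
\end{proof}

We next describe the blow-ups. Suppose we are given $x_0\in\Omega$, a cube $Q$, numbers $\e_j\to0^+$ and $t_j\ge1$, and polynomials $p_j$ of degree at most $k-1$. To a pair $(\theta,v)$ on $Q$ we associate the pair $R_j(\theta,v)=(\hat\theta,\hat v)$ on $Q_j:=x_0+\e_jQ$ defined by
\[
\hat\theta(x_0+\e_jz):=\theta(z),\qquad \hat v(x_0+\e_jz):=p_j(x_0+\e_jz)+t_j\e_j^k\,v(z).
\]

\begin{Lemma}\label{blow}
Let $(\chi,u)\in\cX(\Omega)$ and $S:=S_\chi\cup S_{\nabla^{k-1}u}$, and let $\mu$ be a finite positive Radon measure on $\Omega$. Let $\sigma$ be one of the measures
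\[
{\rm(a)}\ \ \LL,\qquad{\rm(c)}\ \ |D^c(\nabla^{k-1}u)|,\qquad{\rm(s)}\ \ \HH\lfloor S.
\]
Then $\sigma$-a.e.\ $x_0$ is a Lebesgue point of $Ju$, and one can choose $Q,\e_j,t_j,p_j$ so that the pairs $(\chi_j,u_j):=R_j^{-1}(\chi,u)$ are tight, converge to some $(\chi_0,u_0)\in\cX(Q)$, and
\begin{equation}\label{kappa}
\kappa:=\frac{d\mu}{d\sigma}(x_0)=\lim_{j\to\infty}\frac{\mu(Q_j)}{t_j\e_j^N}<\infty.
\end{equation}
Moreover, the following can be arranged.
\begin{itemize}
\item[(a)] $t_j=1$, and $u_0$ is a polynomial with $\nabla^ku_0=\xi_0:=\nabla^ku(x_0)$.
\item[(c)] $t_j\to\infty$, $Q=Q_\nu$ and $u_0(z)=p(z)+\gamma(z\cdot\nu)P$. Here $\eta:=P\otimes\nu^{\otimes k}$ is the polar of $D^c(\nabla^{k-1}u)$ at $x_0$, $p$ is a polynomial of degree at most $k-1$, and $\gamma^{(k)}$ is a probability measure on $(-\frac12,\frac12)$.
\item[(s)] $Q$ is any cube $Q_\nu$, $\{\e_j\}$ is any sequence tending to zero, $t_j=1/\e_j$ and $\deg p_j\le k-2$. The limit is $(\chi_{a,b,\nu},u_{C,D,\nu})$, where $\nu$ is the normal to $S$ at $x_0$ and $(a,C)$, $(b,D)$ are the one-sided limits of $(\chi,\nabla^{k-1}u)$.
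\end{itemize}
In cases {\rm(a)} and {\rm(c)}, $x_0$ is also a Lebesgue point of $\chi$ and $\nabla^{k-1}u$, so that $\chi_0\equiv\chi(x_0)$, and
\begin{equation}\label{diffuse}
t_j\e_j\to0,\qquad \frac{|D\chi_j|(Q)}{t_j\e_j}\to0,\qquad\mu(\partial Q_j)=0.
\end{equation}
\end{Lemma}

\begin{proof}
The assertions on Lebesgue points hold because $Ju\in W^{1,1}$ and because $\LL$ and $|D^c(\nabla^{k-1}u)|$ vanish on sets that are $\sigma$-finite for $\HH$. Note that
\[
D^ku_j(B)=\frac{D^ku(x_0+\e_jB)}{t_j\e_j^N},\qquad\frac{|D\chi_j|(Q)}{t_j\e_j}=\frac{|D\chi|(Q_j)}{t_j\e_j^N}.
\]
With the choices below, \eqref{kappa} and the second limit in \eqref{diffuse} follow by differentiation of measures.

(a) For a.e.\ $x_0$ we have $|D^ku_j-\xi_0\LL|(Q)\to0$. Take $\e_j$ with $\mu(\partial Q_j)=0$, and take $p_j$ so that $\nabla^i(u_j-u_0)$ has zero mean for $i\le k-1$. Then apply Poincar\'e's inequality.

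(c) Put $t(\e):=\e^{-N}|D^ku|(x_0+\e Q_\nu)$. For a.e.\ $x_0$ we have $t(\e)\to\infty$ and $\e\,t(\e)\to0$, by \cite[Proposition 3.92]{AFP}. Since $t$ is left continuous, there is $\e_j<1/j$ such that $\mu(\partial Q_j)=0$ and
\[
t_j:=t(\e_j)<(1+1/j)\inf_{(0,1/j)}t .
\]
Then $|D^ku_j|(Q)=1$ and $|D^ku_j|(sQ)\ge s^N/(1+1/j)$, which gives tightness (compare \cite{La}). Choose $p_j$ so that $\nabla^iu_j$ has zero mean for $i\le k-1$. Along a subsequence $u_j\to u_0$, with $|D^ku_0|(Q)\le1$. By tightness, $D^ku_0(Q)=\lim_jD^ku_j(Q)=\eta$. As $|\eta|=1$, it follows that $D^ku_0=\eta|D^ku_0|$ and $|D^ku_0|(Q)=1$. So $\nabla^{k-1}u_0$ depends only on $z\cdot\nu$, and $u_0$ has the stated form.

(s) For a.e.\ $x_0$, the ratio $\e^{1-N}\lambda_{\chi,u}(x_0+\e Q_\nu)$ tends to $|a-b|+|C-D|>0$, which is the density of $\lambda_{\chi,u}$ with respect to $\HH\lfloor S$. This gives tightness, and it reduces \eqref{kappa} to differentiation with respect to $\lambda_{\chi,u}$. By the definition of one-sided limits, $(\chi_j,\nabla^{k-1}u_j)\to(\chi_0,\nabla^{k-1}u_0)$ in $L^1$. Choose $p_j$ so that $\nabla^i(u_j-u_0)$ has zero mean for $i\le k-2$, and apply Poincar\'e's inequality.
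\end{proof}

\subsection{Notions of quasiconvexity}
Let $h:X_k\to[0,\infty)$ be continuous with $h\le\beta(1+|\cdot|)$. Its $k$-quasiconvex envelope is
\[
Q^kh(\xi):=\inf\Big\{\int_Qh(\xi+\nabla^k\varphi)\,dz:\varphi\in C_c^\infty(Q;\R^d)\Big\},
\]
and $h$ is $k$-quasiconvex if $Q^kh=h$. The following properties are classical; see \cite{Me,BCO,FM2}, and \cite[Section 2]{H} for $k=2$.
\begin{itemize}
\item[(Q1)] For every open rectangular box $B$, every $\xi$ and every $\delta>0$, there is $\varphi\in C_c^\infty(B;\R^d)$ with $\|\varphi\|_{W^{k-1,\infty}}\le\delta$ and $\int_Bh(\xi+\nabla^k\varphi)\,dz\le|B|\,Q^kh(\xi)+\delta$.
\item[(Q2)] If $v\in W^{k,1}_{\rm loc}(\R^N;\R^d)$ and $\nabla^kv$ is $Q$-periodic with mean $\xi$, then $\int_Qh(\nabla^kv)\,dz\ge Q^kh(\xi)$.
\item[(Q3)] $Q^kh$ is $k$-quasiconvex. It is convex in every direction $\eta=P\otimes\nu^{\otimes k}$, and it is Lipschitz with constant $c(N,d,k)\beta$. In particular, for such $\eta$,
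\[
\lim_{t\to\infty}\frac{Q^kh(t\eta)}t=(Q^kh)^\infty(\eta),\qquad Q^kh(t\eta)\le\beta+t\,(Q^kh)^\infty(\eta)\quad\text{for }t\ge0.
\]
\end{itemize}

\section{Auxiliary results}\label{aux}

We start with De Giorgi's slicing argument, in a form that does not involve the energy.

\begin{Lemma}\label{glue}
Let $A'\Subset A$ and $B$ be bounded open sets. Let $(\theta_j,v_j)\in\cX(A)$ and $(\chi_j,u_j)\in\cX(B)$ be bounded sequences whose difference tends to zero in $A\cap B$. Then there are open sets $A'\subset U_j\Subset U_j'\Subset A$ and pairs $(\theta_j',v_j')\in\cX(A'\cup B)$, equal to $(\theta_j,v_j)$ inside $U_j$ and to $(\chi_j,u_j)$ outside $\overline{U_j'}$, such that
\[
\lambda_{\theta_j',v_j'}\big(B\cap\overline{U_j'}\setminus U_j\big)\to0,\qquad(\theta_j'-\chi_j,v_j'-u_j)\to0\ \text{ in }B.
\]
If $u_j$ and $v_j$ are in $W^{k,1}$, so is $v_j'$. If $\theta_j=\chi_j$, then $\theta_j'=\chi_j$.
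\end{Lemma}

\begin{proof}
Fix $m\in\mathbb N$ and open sets $A'\subset A_1\Subset\dots\Subset A_{2m}\Subset A$. Let $\varphi_i\in C_c^\infty(A_{2i};[0,1])$ equal $1$ on $A_{2i-1}$. The layers $L_i:=B\cap\overline{A_{2i}}\setminus A_{2i-1}$, $1\le i\le m$, are disjoint. Set $v:=\varphi_iv_j+(1-\varphi_i)u_j$. Let $\theta:=\theta_j$ on $\{\varphi_i>s\}$ and $\theta:=\chi_j$ elsewhere. By the coarea formula and \cite[Theorem 3.84]{AFP}, we can choose $s\in(0,1)$ so that
\[
|D\theta|(L_i)\le|D\theta_j|(L_i)+|D\chi_j|(L_i)+\int_{A\cap B}|\nabla\varphi_i|\,|\theta_j-\chi_j|\,dx.
\]
Using Leibniz's rule and choosing the best $i$, we get
\[
\lambda_{\theta,v}(L_i)\le\frac cm+c_m\big(\|\theta_j-\chi_j\|_{L^1(A\cap B)}+\|v_j-u_j\|_{W^{k-1,1}(A\cap B)}\big).
\]
The last term also bounds the distance between $(\theta,v)$ and $(\chi_j,u_j)$ in $B$. Now let $m=m_j\to\infty$ slowly enough.
\end{proof}

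\begin{Lemma}\label{bdry}
Let $(\theta_j,v_j)\in\cW(Q)$ be bounded and converge to $(\chi_0,u_0)$. There are open sets $U_j\subset Q$ and pairs $(\theta_j',v_j')\in\cX(Q)$, equal to $(\theta_j,v_j)$ in $U_j$, with $\lambda_{\theta_j',v_j'}(Q\setminus U_j)\to0$. They can be chosen to satisfy either one of the following conditions.
\begin{itemize}
\item[i)] Near $\partial Q$ they coincide with a prescribed tight sequence $(\chi_j,u_j)\to(\chi_0,u_0)$. Moreover, $\theta_j'=\chi_j$ if $\theta_j=\chi_j$.
\item[ii)] They belong to $\cW(Q)$ and have the traces of $(\chi_0,u_0)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For i), apply Lemma \ref{glue} with $A=B=Q$ and $A'=sQ$, and diagonalise as $s\to1^-$. For ii), apply i) with $\chi_j=\chi_0$ and with the approximations $u_j$ of $u_0$ from Lemma \ref{smooth}. These are tight because their total variations converge to that of $u_0$.
\end{proof}

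\begin{Proposition}\label{measure}
Assume {\rm(H1)}. For each open $A\subset\Omega$, the functional $\cF(\cdot,\cdot;A)$ is lower semi-continuous and depends only on the restrictions of its arguments to $A$. For each $(\chi,u)\in\cX(\Omega)$, the set function $\cF(\chi,u;\cdot)$ extends to a Radon measure, and
\begin{equation}\label{bounds}
c^{-1}\big(|D\chi|+|D^ku|\big)\le\cF(\chi,u;\cdot)\le c\,\lambda_{\chi,u}.
\end{equation}
\end{Proposition}

\begin{proof}
Locality is clear. A diagonal argument gives lower semi-continuity and the existence of optimal sequences. On open sets, \eqref{bounds} follows from (H1), the lower semi-continuity of the total variation and Lemma \ref{smooth}.

The set function $\mu:=\cF(\chi,u;\cdot)$ is increasing, and superadditive on disjoint open sets. Gluing optimal sequences by Lemma \ref{glue} gives
\begin{equation}\label{subadd}
\mu(A'\cup B)\le\mu(A)+\mu(B)\qquad\text{for }A'\Subset A.
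\end{equation}
If $H$ is compact and $H\subset A'\Subset A''\Subset A$, then \eqref{subadd} yields $\mu(A)\le\mu(A'')+c\lambda_{\chi,u}(A\setminus H)$. So $\mu$ is inner regular. Every $U\Subset A\cup B$ lies in $A'\cup B$ for some $A'\Subset A$, hence $\mu$ is also subadditive. The De Giorgi--Letta criterion \cite[Theorem 1.53]{AFP} completes the proof.
\end{proof}

The next lemma is the part of the global method \cite{BFM} that we need.

\begin{Lemma}\label{minimal}
Assume {\rm(H1)}, let $(\chi,u)\in\cX(\Omega)$ and put $\mu:=\cF(\chi,u;\cdot)$. For $\mu$-a.e.\ $x_0$ and every $\tau\in(0,1)$, all sufficiently small open cubes $R$ centred at $x_0$ have the following property: if $(\theta,v)\in\cX(\Omega)$ equals $(\chi,u)$ outside a compact subset of $R$, then $\cF(\theta,v;R)\ge(1-\tau)\mu(R)$.
\end{Lemma}

\begin{proof}
Fix $\tau$, and suppose that the set where the assertion fails has outer measure $m>0$. A cube that violates the property still does so after being slightly shrunk, so we may use only cubes with $\mu(\partial R)=0$. Let $\delta\in(0,1)$. By Morse's theorem there are finitely many disjoint violating cubes $R_i$, of diameter less than $\delta$, with $\sum_i\mu(R_i)\ge m/2$.

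Replace $(\chi,u)$ in each $R_i$ by the corresponding competitor, and call the result $(\theta_\delta,v_\delta)$. By Proposition \ref{measure},
\[
\cF(\theta_\delta,v_\delta;\Omega)\le\mu(\Omega)-\tau m/2.
\]
Poincar\'e's inequality in each $R_i$ and \eqref{bounds} give
\[
\|\theta_\delta-\chi\|_{L^1}+\|v_\delta-u\|_{W^{k-1,1}}\le c\,\delta\,\mu(\Omega).
\]
As $\delta\to0^+$, this contradicts lower semi-continuity.
\end{proof}

For densities that depend only on $\xi$, the limiting energy of the diffuse blow-ups is computed as in the first-order theory \cite{ADM,La}.

\begin{Lemma}\label{auto}
Let $h:X_k\to[0,\infty)$ be continuous with $h\le\beta(1+|\cdot|)$. Let $Q$, $t_j$, $u_0$ be as in case {\rm(a)} or {\rm(c)} of Lemma \ref{blow}. Put $e(h):=Q^kh(\xi_0)$ in case {\rm(a)} and $e(h):=(Q^kh)^\infty(\eta)$ in case {\rm(c)}.
\begin{itemize}
\item[i)] If $v_j\to u_0$ in $W^{k-1,1}$ and $\{v_j\}$ is bounded in $W^{k,1}(Q;\R^d)$, then $\liminf_j\int_Qh^{t_j}(\nabla^kv_j)\,dz\ge e(h)$.
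\item[ii)] There are $v_j\in W^{k,1}(Q;\R^d)$ with $v_j\to u_0$ in $W^{k-1,1}$ and $\limsup_j\int_Qh^{t_j}(\nabla^kv_j)\,dz\le e(h)$.
\end{itemize}
\end{Lemma}

\begin{proof}
i) By Lemma \ref{bdry} ii) we may assume that $v_j$ has the traces of $u_0$. Extend $u_0$ to $\R^N$ so that $D^ku_0$ is $Q$-periodic and does not charge $\partial Q$. In case (c) this is done by extending $\gamma^{(k)}$ periodically. Extend $v_j-u_0$ periodically too. The sum of the two extensions lies in $W^{k,1}_{\rm loc}$, and its $k$th gradient is periodic, with mean $\xi_0$ or $\eta$ respectively. Now use (Q2) and (Q3).

ii) Case (a) is (Q1). In case (c), split $(-\frac12,\frac12)$ into $j$ equal intervals, and let $s_j\ge0$ be the step function given by the averages of $\gamma^{(k)}$ on them. Integrating $k$ times, we find $\bar v_j\to u_0$ in $W^{k-1,1}$ with $\nabla^k\bar v_j=s_j(z\cdot\nu)\eta$. Applying (Q1) to $h^{t_j}$ in each of the $j$ slabs gives $v_j\to u_0$ such that, by (Q3),
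\[
\int_Qh^{t_j}(\nabla^kv_j)\,dz\le\frac1{t_j}\int_QQ^kh\big(t_js_j(z\cdot\nu)\eta\big)\,dz+\frac1j\le e(h)+\frac\beta{t_j}+\frac1j.\qedhere
\]
\end{proof}

We turn to the truncation result, beginning with a geometric lemma.

\begin{Lemma}\label{paths}
Let $N\ge2$ and let $\Sigma\subset\overline Q$ be compact, with $\HH(\Sigma)<s$. There are finitely many open balls $B(z_i,\rho_i)$ with $\sum_i\rho_i^{N-1}\le cs$ and the following property. The set $H:=\overline Q\setminus\bigcup_iB(z_i,\rho_i)$ does not meet $\Sigma$, and any two points $x,x'\in H$ are joined in $\overline Q\setminus\Sigma$ by a polygonal path of length at most $c|x-x'|$. The constant $c$ depends only on $N$.
\end{Lemma}

\begin{proof}
Cover $\Sigma$ by finitely many balls $B_l=B(x_l,r_l)$ with $\sum_lr_l^{N-1}\le cs$. Let $\sigma$ be the measure that places mass $r_l^{N-1}$ at $x_l$ for each $l$. Let $\delta\in(0,2^{1-N})$ be a dimensional constant, fixed below.

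Apply Vitali's $5r$-covering lemma to the closed balls satisfying $\sigma(\overline B(z,r))\ge\delta r^{N-1}$. The resulting disjoint family is finite, since each of its members contains some $x_l$. Let the $B(z_i,\rho_i)$ be the concentric open balls with six times the radius. Then $\sum_i\rho_i^{N-1}\le cs/\delta$, and
\[
\sigma(\overline B(x,r))<\delta r^{N-1}\qquad\text{for all }x\in H,\ r>0.
\]

Fix $x\in H$. The last inequality implies $r_l\le|x-x_l|/2$ for all $l$, so $x\notin\Sigma$. If $B_l$ meets $B(x,r)$, it follows that $|x-x_l|<2r$ and $r_l<r$. The sum of $r_l^{N-1}$ over these balls is therefore at most $\delta(2r)^{N-1}$.

For $r\le2\sqrt N$, the convex set $V(x,r):=\overline Q\cap B(x,r)$ has measure at least $c_1r^N$. Say that $p$ \emph{sees} $p'$ if the segment $[p,p']$ misses $\Sigma$. Fix the difference $p'-p$, of length less than $2r$. The points $p$ for which $[p,p']$ meets one of the above balls $B_l$ form a set of measure at most $c\,r\sum r_l^{N-1}\le c\,\delta r^N$. So the pairs in $V(x,r)^2$ that do not see each other have measure at most $c\,\delta r^{2N}$. By Fubini's theorem, some point $p(x,r)\in V(x,r)$ sees all of $V(x,r)$ except a set of measure at most $c_2\delta r^N$. We fix $\delta$ so that $2c_2\delta<2^{-N}c_1$.

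With this choice, $p(x,r)$ and $p(x,r/2)$ see a common point of $V(x,r/2)$. Also, $p(x,2^{-n}r)$ sees $x$ for large $n$. Hence $x$ is joined to $p(x,r)$ in $\overline Q\setminus\Sigma$ by a polygonal path of length at most $cr$. Finally, if $r=2|x-x'|$, then $V(x,r/2)\subset V(x,r)\cap V(x',r)$, so $p(x,r)$ and $p(x',r)$ see a common point of $V(x,r/2)$.
\end{proof}

\begin{Proposition}\label{removal}
Let $v_j\in W^{k,1}(Q;\R^d)$ converge to $u_0$ in $W^{k-1,1}$. Let $E_j\subset Q$ satisfy
\[
|E_j|+\Per(E_j;Q)\to0,\qquad\sup_j\int_{Q\setminus E_j}|\nabla^kv_j|\,dz<\infty.
\]
Then there are measurable sets $G_j$ with $E_j\subset G_j\subset Q$, and functions $\tilde v_j\in W^{k,1}(Q;\R^d)$, such that
\begin{equation}\label{rem}
\tilde v_j=v_j\ \text{ a.e.\ in }Q\setminus G_j,\qquad|G_j|+\int_{G_j}|\nabla^k\tilde v_j|\,dz\to0.
\end{equation}
The derivatives of $\tilde v_j$ and $v_j$ up to order $k$ agree a.e.\ in $Q\setminus G_j$. The sequence $\{\tilde v_j\}$ is bounded in $W^{k,1}$ and converges to $u_0$ in $W^{k-1,1}$.
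\end{Proposition}

No bound on $\nabla^kv_j$ is assumed inside $E_j$.

\begin{proof}
It is enough to prove \eqref{rem}. Indeed, the derivatives then agree by locality, so $\nabla^k\tilde v_j$ is bounded in $L^1$. By Poincar\'e's inequality, $\tilde v_j$ is bounded in $W^{k,1}$ up to polynomials of degree at most $k-1$. These polynomials are bounded because $\tilde v_j\to u_0$ in measure. Rellich's theorem then gives the convergence.

If $N=1$, the sets $E_j$ are null for large $j$ and there is nothing to prove. Let $N\ge2$.

\emph{Step 1: reduction to smooth data.} We may assume that $v_j\in C^\infty(\R^N;\R^d)$. To see this, choose smooth $v_j'$ with $\|v_j-v_j'\|_{W^{k,1}(Q)}\le1/j$. If $\tilde v_j'$ satisfies \eqref{rem} for $v_j'$, then $\tilde v_j'+v_j-v_j'$ does so for $v_j$.

Next, approximate the characteristic function of $E_j$ strictly in $BV(Q)$ by functions in $C^\infty(\R^N)$, and select a level in $(\frac14,\frac34)$ by the coarea formula. This gives sets $E_j'=Q\cap\{h_j>0\}$, with $h_j$ smooth, such that
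\[
\int_{E_j\triangle E_j'}(1+|\nabla^kv_j|)\,dz\le\frac1j,\qquad\pi_j:=\frac1j+|E_j'|+\HH(\overline Q\cap\{h_j=0\})\to0.
\]
If $G_j$ works for $E_j'$, then $G_j\cup E_j$ works for $E_j$. So we assume $E_j=E_j'$. Let $M$ be a bound for $\int_{Q\setminus E_j}|\nabla^kv_j|\,dz+\int_Q|\nabla^{k-1}v_j|\,dz$. From now on $j$ is large.

\emph{Step 2: choice of a level.} By the coarea formula, the function
\[
a_j(\Lambda):=\HH\big(\overline Q\cap\{h_j\le0\}\cap\{|\nabla^{k-1}v_j|=\Lambda\}\big)
\]
has integral at most $M$ over $(0,\infty)$. Hence there is $\Lambda_j\in(\pi_j^{-1/4},\pi_j^{-1/2})$ with $\Lambda_ja_j(\Lambda_j)\le4M/|\log\pi_j|$. Let
\[
O_j:=\{z\in\overline Q:h_j(z)<0,\ |\nabla^{k-1}v_j(z)|<\Lambda_j\},
\]
and let $\Sigma_j$ be its boundary relative to $\overline Q$. With $s_j:=\pi_j+a_j(\Lambda_j)$ we have
\begin{equation}\label{level}
\HH(\Sigma_j)<s_j,\qquad\Lambda_js_j\to0,\qquad|Q\setminus O_j|\le\pi_j+M/\Lambda_j\to0.
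\end{equation}

\emph{Step 3: Whitney extension.} Let the balls $B(z_i,\rho_i)$ and the compact set $H_j$ be given by Lemma \ref{paths} for $\Sigma_j$ and $s_j$. Since $|Q\setminus H_j|\le cs_j^{N/(N-1)}\to0$, the set $H_j$ meets $O_j$. A path in $\overline Q\setminus\Sigma_j$ that starts in $O_j$ stays in $O_j$. Therefore $H_j$, and all the paths provided by the lemma, lie in $O_j$.

Let $x,x'\in H_j$, and let $T_x$ be the Taylor polynomial of $v_j$ at $x$ of degree $k-2$. The derivatives of $v_j-T_x$ up to order $k-2$ vanish at $x$, and $|\nabla^{k-1}(v_j-T_x)|\le\Lambda_j$ along the path from $x$ to $x'$. Repeated integration along this path gives
\[
|\nabla^i(v_j-T_x)(x')|\le c\Lambda_j|x-x'|^{k-1-i},\qquad0\le i\le k-2.
\]
After subtracting one fixed $T_x$, the jet of $v_j$ on $H_j$ thus has norm at most $c\Lambda_j$ in the space ${\rm Lip}(k-1,H_j)$ of \cite[Chapter VI]{St}. By Whitney's theorem \cite[Chapter VI, Theorem 4]{St}, such a jet extends to $\R^N$ with a bound independent of the closed set. We obtain $\bar v\in W^{k-1,\infty}_{\rm loc}(\R^N;\R^d)$ with
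\[
\bar v=v_j\ \text{ on }H_j,\qquad\|\nabla^{k-1}\bar v\|_{L^\infty(\R^N)}\le c\Lambda_j.
\]

\emph{Step 4: smoothing at the scales of the balls.} We have no control yet on the distribution $D^k\bar v$ in the balls. Fix $\varrho\in C_c^\infty(B(0,1))$ with integral $1$ and with vanishing moments of orders $1,\dots,k-2$. For $l\in\mathbb Z$ let $\bar v_l$ be the convolution of $\bar v$ with $2^{-lN}\varrho(2^{-l}\cdot)$. By Taylor's formula and differentiation of the kernel,
\begin{equation}\label{moll}
|\nabla^i(\bar v_l-\bar v)|\le c\Lambda_j2^{l(k-1-i)}\quad(0\le i\le k-1),\qquad|\nabla^k\bar v_l|\le c\Lambda_j2^{-l}.
\end{equation}
Let $Z_l:=\{z_i:2^{l-1}\le\rho_i<2^l\}$. Below, $l$ runs over the finitely many indices with $Z_l\ne\emptyset$. For $m\in\mathbb N$ and $0\le n\le m$, put
\[
Z_l^n:=\{z:\dist(z,Z_l)<(1+n/m)2^l\},\qquad V_n:=\bigcup_lZ_l^n.
\]
The open sets $V_n$ increase with $n$, and $V_0$ contains all the closed balls $\overline B(z_i,\rho_i)$. In particular $E_j\subset Q\setminus H_j\subset V_0$. Moreover,
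\begin{equation}\label{size}
\sum_l2^{-l}|Z_l^m|\le cs_j,\qquad|V_m|\le cs_j^{N/(N-1)}.
\end{equation}
The sets $Q\cap V_n\setminus V_{n-1}$ are disjoint and do not meet $E_j$. So we can fix $n\in\{1,\dots,m\}$ with
\begin{equation}\label{layer}
\int_{Q\cap V_n\setminus V_{n-1}}|\nabla^kv_j|\,dz\le M/m.
\end{equation}

Choose $\varphi_l\in C_c^\infty(Z_l^n;[0,1])$, equal to $1$ on $Z_l^{n-1}$, with $|\nabla^i\varphi_l|\le c(m2^{-l})^i$ for $i\le k$. As in \cite{HP}, define
\[
\phi_l:=\varphi_l\prod_{l'>l}(1-\varphi_{l'}),\qquad\zeta:=1-\sum_l\phi_l=\prod_l(1-\varphi_l).
\]
Only scales $2^{l'}\ge2^l$ enter $\phi_l$, and all the factors take values in $[0,1]$. So Leibniz's rule gives
\begin{equation}\label{hp}
|\nabla^i\phi_l|\le c\Big(\sum_{l'\ge l}m2^{-l'}\Big)^i\le c\,m^i2^{-li},\qquad i\le k.
\end{equation}
Set
\[
\tilde v_j:=\bar v+\sum_l\phi_l(\bar v_l-\bar v),\qquad G_j:=Q\cap V_n.
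\]
Then $\tilde v_j=\bar v=v_j$ in $Q\setminus G_j$. By \eqref{moll} and \eqref{hp}, in the sense of distributions,
\[
D^k\tilde v_j=\zeta D^k\bar v+r,
\]
where $r$ is a function satisfying $|r|\le c\,m^k\Lambda_j\sum_l2^{-l}\mathbf 1_{Z_l^m}$.

The cube $Q$ is covered by the open set $V_0$, where $\zeta=0$, and the open set $Q\setminus\bigcup_i\overline B(z_i,\rho_i)$, where $\bar v=v_j$. Hence $\zeta D^k\bar v=\zeta\nabla^kv_j$ in $Q$, and $\tilde v_j\in W^{k,1}(Q;\R^d)$. Since $\zeta=0$ on $V_{n-1}$, \eqref{size} and \eqref{layer} yield
\[
|G_j|+\int_{G_j}|\nabla^k\tilde v_j|\,dz\le cs_j^{N/(N-1)}+\frac Mm+c\,m^k\Lambda_js_j,
\]
with $c=c(N,d,k)$. By \eqref{level}, the right-hand side tends to zero if $m=m_j\to\infty$ slowly enough.
\end{proof}

\section{Proof of the main result}\label{proofs}

Fix $(\chi,u)\in\cX(\Omega)$. Except in the proof of Theorem \ref{lsc}, $\mu$ denotes the measure $\cF(\chi,u;\cdot)$. By \eqref{bounds}, $\mu$ is absolutely continuous with respect to the sum of the three mutually singular measures $\sigma$ of Lemma \ref{blow}. It therefore suffices to compute the density $\kappa$ in \eqref{kappa} in each case. We keep the notation of that lemma and write $y_0:=Ju(x_0)$. In cases (a) and (c) we also write $q_0:=\chi(x_0)$ and $w_0:=\nabla^{k-1}u(x_0)$.

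By an \emph{approximating sequence} we mean a sequence $(\theta_j,v_j)\in\cW(Q)$ converging to $(\chi_0,u_0)$. Given such a sequence, let $(\hat\theta_j,\hat v_j):=R_j(\theta_j,v_j)$ and
\[
y_j(z):=J\hat v_j(x_0+\e_jz),\qquad w_j(z):=\nabla^{k-1}\hat v_j(x_0+\e_jz).
\]
The rescaled energy $F_j(\theta_j,v_j):=F(\hat\theta_j,\hat v_j;Q_j)/(t_j\e_j^N)$ equals
\begin{equation}\label{Fj}
\int_Qf^{t_j}(x_0+\e_jz,\theta_j,y_j,w_j,\nabla^kv_j)\,dz+\frac1{t_j\e_j}\int_{Q\cap S_{\theta_j}}\psi(x_0+\e_jz,\theta_j^+,\theta_j^-,\nu_{\theta_j})\,d\HH.
\end{equation}
For $i\le k-1$, the functions $\nabla^i(\hat v_j-u)(x_0+\e_jz)=t_j\e_j^{k-i}\nabla^i(v_j-u_j)(z)$ tend to zero in $L^1(Q)$. Also $|\nabla y_j|\le\e_j(|y_j|+|w_j|)$. Consequently,
\begin{equation}\label{jets}
y_j\to y_0\ \text{ in }W^{1,1}(Q),\qquad\nabla w_j=t_j\e_j\nabla^kv_j.
\end{equation}
In cases (a) and (c) we have $w_j\to w_0$ in $L^1(Q)$. In case (s) we have $w_j=\nabla^{k-1}v_j$.

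\begin{Lemma}\label{gamma}
Assume {\rm(H1)}. For $\sigma$-a.e.\ $x_0$ the following statements hold.
\begin{itemize}
\item[i)] Some approximating sequence satisfies $F_j(\theta_j,v_j)\to\kappa$.
\item[ii)] Every approximating sequence, with $\theta_j=\chi_j$ in cases {\rm(a)} and {\rm(c)}, satisfies $\kappa\le\limsup_jF_j(\theta_j,v_j)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For i), rescale a sufficiently late term of an optimal sequence for $\cF(\chi,u;Q_j)$, and use \eqref{kappa}.

For ii), note that $d\mu/d\sigma$ vanishes $\sigma$-a.e.\ on any $\mu$-null set. So we may assume that Lemma \ref{minimal} holds at $x_0$. We may also assume that the upper limit is finite, so that the sequence is bounded. Let $(\theta_j',v_j')$ be given by Lemma \ref{bdry} i). Then $R_j(\theta_j',v_j')$ equals $(\chi,u)$ near $\partial Q_j$. Using $\cF\le F$ on $x_0+\e_jU_j$ and \eqref{bounds} on the rest of $Q_j$, we get
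\[
\frac{\cF(R_j(\theta_j',v_j');Q_j)}{t_j\e_j^N}\le F_j(\theta_j,v_j)+c\Big(\LL+|D^kv_j'|+\frac{|D\theta_j'|}{t_j\e_j}\Big)(Q\setminus U_j).
\]
The last term tends to zero. In case (s) this is because $t_j\e_j=1$, and in the other cases it follows from $\theta_j'=\chi_j$ and \eqref{diffuse}. By Lemma \ref{minimal}, the lower limit of the left-hand side is at least $\kappa$.
\end{proof}

\subsection{The bulk and Cantor terms}
In this subsection we are in case (a) or (c), and $f_0:=f(x_0,q_0,y_0,w_0,\cdot)$. We must show that $\kappa=e(f_0)$, in the notation of Lemma \ref{auto}. For an approximating sequence put $d_j:=|y_j-y_0|+|w_j-w_0|$.

\begin{Lemma}\label{freeze}
Let $(\theta_j,v_j)$ be an approximating sequence such that $|D\theta_j|(Q)\to0$ and, for some $\delta>0$,
\begin{equation}\label{localbound}
\limsup_{j\to\infty}\int_{\{\theta_j=q_0,\ d_j<\delta\}}|\nabla^kv_j|\,dz<\infty.
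\end{equation}
Then there are $\tilde v_j$ and $G_j$ as in Proposition \ref{removal}, and numbers $\delta_j\to0$, such that $\theta_j=q_0$ and $d_j\le\delta_j$ a.e.\ in $Q\setminus G_j$.
\end{Lemma}

\begin{proof}
Let $h_j:=\min\{d_j,\delta\}$ on $\{\theta_j=q_0\}$ and $h_j:=\delta$ elsewhere. Then $h_j\to0$ in $L^1(Q)$. By \eqref{jets} and \eqref{diffuse},
\[
|Dh_j|(Q)\le\int_Q|\nabla y_j|\,dz+t_j\e_j\int_{\{\theta_j=q_0,\ d_j<\delta\}}|\nabla^kv_j|\,dz+c\,\delta\,|D\theta_j|(Q)\to0.
\]
By \eqref{coarea} there are $\delta_j\to0^+$ such that the measure and the perimeter of $E_j:=\{h_j>\delta_j\}$ tend to zero. For large $j$ we have $\theta_j=q_0$ and $d_j\le\delta_j<\delta$ outside $E_j$. So Proposition \ref{removal} applies.
\end{proof}

\begin{Proposition}\label{lower}
Let $f\ge0$ be a Borel function satisfying {\rm(L)} at $(x_0,q_0,y_0,w_0)$, and let $\psi\ge\alpha$. Then every approximating sequence satisfies $\liminf_jF_j(\theta_j,v_j)\ge e(f_0)$.
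\end{Proposition}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a finite limit. By \eqref{Fj}, $|D\theta_j|(Q)\le c\,t_j\e_j\to0$. By (L), $f(x,q_0,y,w,\xi)\ge|\xi|/(2c_0)-c$ for $(x,y,w)$ near $(x_0,y_0,w_0)$. Hence \eqref{localbound} holds for small $\delta$.

Let $\tilde v_j$, $G_j$, $\delta_j$ be given by Lemma \ref{freeze}. We use the last inequality of (L) outside $G_j$ and the growth of $f_0$ in $G_j$. Since $f\ge0$, this gives
\[
\int_Qf_0^{t_j}(\nabla^k\tilde v_j)\,dz\le F_j(\theta_j,v_j)+\omega(\sqrt N\e_j+\delta_j)\int_Q(1+|\nabla^k\tilde v_j|)\,dz+c_0\int_{G_j}(1+|\nabla^k\tilde v_j|)\,dz.
\]
The last two terms tend to zero, and Lemma \ref{auto} i) completes the proof.
\end{proof}

\begin{Proposition}\label{bulk}
Assume {\rm(H1)} and {\rm(H2)}. In cases {\rm(a)} and {\rm(c)}, $\kappa=e(f_0)$ for $\sigma$-a.e.\ $x_0$.
\end{Proposition}

\begin{proof}
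The hypotheses imply (L), so $\kappa\ge e(f_0)$ by Lemma \ref{gamma} i) and Proposition \ref{lower}.

Conversely, let $v_j$ be given by Lemma \ref{auto} ii) with $h=f_0$. By (H1) this sequence is bounded in $W^{k,1}$. In view of \eqref{diffuse}, Lemma \ref{freeze} applies to $(\chi_j,v_j)$. We estimate $F_j(\chi_j,\tilde v_j)$ by (H2) outside $G_j$, where $\tilde v_j$ and $v_j$ have the same derivatives, and by (H1) in $G_j$. The surface term tends to zero by \eqref{diffuse}. Thus
\[
F_j(\chi_j,\tilde v_j)\le\int_Qf_0^{t_j}(\nabla^kv_j)\,dz+o(1),
\]
and Lemma \ref{gamma} ii) gives $\kappa\le e(f_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lsc}]
The functions $Q^kf$ and $(Q^kf)^\infty$ are Borel, since countably many test functions and values of $t$ suffice in their definitions. We may assume that $F(\chi_n,u_n;\Omega)$ has a finite limit and that the measures $F(\chi_n,u_n;\cdot)$ converge weakly* to a measure $\mu$. Then $\mu(\Omega)$ is at most that limit.

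Apply Lemma \ref{blow} to this $\mu$, in cases (a) and (c). Since $\mu(\partial Q_j)=0$, we have $F(\chi_n,u_n;Q_j)\to\mu(Q_j)$ as $n\to\infty$. A diagonal choice of $n$ gives an approximating sequence with $F_j(\theta_j,v_j)\to\kappa$. Proposition \ref{lower} yields $\kappa\ge e(f_0)$, and this inequality is trivial if $f_0\equiv0$. It remains to integrate with respect to $\LL$ and $|D^c(\nabla^{k-1}u)|$.
\end{proof}

\subsection{The jump term}
Now $Q=Q_\nu$ and $(\chi_0,u_0)=(\chi_{a,b,\nu},u_{C,D,\nu})$. We abbreviate $\Phi_t:=\Phi[f^{\,t}_{x_0,y_0}]$ and $K_t:=\inf_\cA\Phi_t$, with $\psi$ evaluated at $x_0$. By Lemma \ref{smooth} and (H1), the class $\cA$ is not empty and $\sup_{t\ge1}K_t<\infty$.

\begin{Lemma}\label{tiling}
For any data $(x_0,y_0,a,b,C,D,\nu)$, there are $t_j\to\infty$ and a bounded approximating sequence such that $\limsup_j\Phi_{t_j}(\theta_j,v_j)\le\liminf_{t\to\infty}K_t$.
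\end{Lemma}

\begin{proof}
Let $(\theta,v)\in\cA$ and $n\in\mathbb N$. Divide $Q\cap\{|z\cdot\nu|<\frac1{2n}\}$ into $n^{N-1}$ cubes $z_i+\frac1nQ$, where $z_i\cdot\nu=0$. On each of them put
\[
\theta^n(z):=\theta(n(z-z_i)),\qquad v^n(z):=u_0(z)+n^{1-k}(v-u_0)(n(z-z_i)),
\]
and let $(\theta^n,v^n):=(\chi_0,u_0)$ in the rest of $Q$. In the small cubes $\nabla^{k-1}v^n(z)=\nabla^{k-1}v(n(z-z_i))$. The traces match, so $(\theta^n,v^n)\in\cW(Q)$ and no interface is created on the faces. A change of variables gives, for $s>0$,
\[
\Phi_{s/n}(\theta^n,v^n)\le\Phi_s(\theta,v)+\frac{\beta n}s.
\]
By Poincar\'e's inequality and (H1),
\[
\|v^n-u_0\|_{W^{k-1,1}}\le\frac cn|D^k(v-u_0)|(Q)\le\frac cn\big(1+\Phi_s(\theta,v)\big).
\]
Take $s_j\to\infty$ realising $\liminf_tK_t$. Apply the construction to pairs with $\Phi_{s_j}(\theta,v)\le K_{s_j}+1/j$, using $n_j:=\lfloor\sqrt{s_j}\rfloor$ and $t_j:=s_j/n_j$.
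\end{proof}

\begin{Proposition}\label{jump}
Assume {\rm(H1)} and {\rm(H2)}. For $\HH$-a.e.\ $x_0\in S$ and every choice of $Q_\nu$, we have $\lim_{t\to\infty}K_t=\kappa$.
\end{Proposition}

\begin{proof}
Recall that in case (s) the sequence $t_j=1/\e_j\to\infty$ is arbitrary. We first show that for any bounded approximating sequence $(\theta_j,v_j)$ there is another one, $(\theta_j,\tilde v_j)$, with
\begin{equation}\label{swap}
F_j(\theta_j,\tilde v_j)\le\Phi_{t_j}(\theta_j,v_j)+o(1),\qquad\Phi_{t_j}(\theta_j,\tilde v_j)\le F_j(\theta_j,v_j)+o(1).
\end{equation}

Let $\omega_L$ be the modulus in (H2) for the product of a fixed compact neighbourhood of $(x_0,y_0)$ with $\{|w|\le2L\}$. By \eqref{jets} and \eqref{coarea}, there are $\delta_j\to0^+$ such that the measure and the perimeter of $\{|y_j-y_0|>\delta_j\}$ tend to zero. Choose $L_j\to\infty$ so slowly that $\omega_{L_j}(\sqrt N\e_j+\delta_j)\to0$. By \eqref{coarea} again, there are $L_j'\in(L_j,2L_j)$ such that the measure and the perimeter of $\{|\nabla^{k-1}v_j|>L_j'\}$ tend to zero. Apply Proposition \ref{removal}, with $E_j$ the union of these two sets.

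Outside $G_j$, the functions $\tilde v_j$ and $v_j$ have the same derivatives, and the bulk integrands of $F_j$ and $\Phi_{t_j}$ differ by at most $\omega_{L_j}(\sqrt N\e_j+\delta_j)(1+|\nabla^kv_j|)$. In $G_j$, both bulk energies of $\tilde v_j$ tend to zero, while those of $v_j$ are non-negative. The surface energies differ by $o(1)$, since $\psi$ is continuous. This proves \eqref{swap}.

Take the sequence of Lemma \ref{tiling}. The first inequality in \eqref{swap} and Lemma \ref{gamma} ii) give $\kappa\le\liminf_tK_t$.

Next take $t_j$ realising $\limsup_tK_t$, and the sequence of Lemma \ref{gamma} i), which is bounded by (H1). By Lemma \ref{bdry} ii), we can replace $(\theta_j,\tilde v_j)$ by an element of $\cA$ while increasing $\Phi_{t_j}$ by at most $o(1)$. The second inequality in \eqref{swap} then gives $\lim_jK_{t_j}\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
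i) The frozen densities $f_{x,y}$ and $\psi(x,\cdot)$ satisfy (H1) and (H2). If $(a,C)\ne(b,D)$, apply Proposition \ref{jump} to them, with $\Omega=Q_\nu$ and $(\chi,u)=(\chi_0,u_0)$. If $(a,C)=(b,D)$, then $(\chi_0,u_0)\in\cA$ and $0\le K_t\le\beta/t$.

ii) This follows from Propositions \ref{bulk} and \ref{jump}. The surface integrand is measurable because it agrees a.e.\ with $d\mu/d\sigma$.

iii) Fix $(x,y)$ and put $h:=Q^kf_{x,y}$. By Jensen's inequality, $h$ satisfies (H1). For $w,w'$ in a compact set and $\omega=\omega(|w-w'|)$, hypotheses (H1) and (H2) give
\[
f_{x,y}(q,w',\cdot)\le(1+\omega/\alpha)f_{x,y}(q,w,\cdot)+\omega.
\]
This inequality passes to the envelopes. Together with (Q3), it shows that $h$ is continuous and satisfies (H2).

We claim that $h$ and $f_{x,y}$ give the same limit in \eqref{gdef}. Let $\cF_1$ and $\cF_2$ be the relaxations of $\Phi[f_{x,y}]$ and $\Phi[h]$ on $Q=Q_\nu$. Clearly $\cF_2\le\cF_1$. Testing with the boundary datum shows that $g\le\psi$ whenever $C=D$. So ii) gives $\cF_1\le\Phi[h]$ on $\cW(Q)$, and therefore $\cF_1\le\cF_2$ by lower semi-continuity. Now evaluate $\cF_1=\cF_2$ at $(\chi_0,u_0)$ by means of ii). The bulk terms coincide because $Q^kh=h$. This proves the claim, that is,
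\[
g=\lim_{t\to\infty}K[h^t].
\]
For each fixed pair in $\cA$, Fatou's lemma and the bound $h^t\le\beta(1+|\xi|)$, $t\ge1$, give $\limsup_t\Phi[h^t]\le\Phi[h^\infty]$. Hence $g\le K[h^\infty]$.

For the lower bound, note that the functions $h^t$, $t\ge1$, are equicontinuous on compact sets. By Dini's theorem, $\inf_{t\ge s}h^t$ increases to $h_\infty$ locally uniformly as $s\to\infty$. Since $h_\infty$ is positively $1$-homogeneous, for every $L>0$ there is $c_L$ such that
\begin{equation}\label{dini}
h_\infty(q,w,\xi)\le h^t(q,w,\xi)+\frac{|\xi|}L+\frac{c_L}t\qquad\text{for }|w|\le2L\text{ and all }q,\xi,t.
\end{equation}
Lemma \ref{tiling}, applied to $h$, gives $t_j\to\infty$ and a bounded approximating sequence with $\limsup_j\Phi[h^{t_j}](\theta_j,v_j)\le g$. Choose $L_j\to\infty$ with $c_{L_j}/t_j\to0$. Apply Proposition \ref{removal} to $E_j:=\{|\nabla^{k-1}v_j|>L_j'\}$, where $L_j'\in(L_j,2L_j)$ is given by \eqref{coarea}. From \eqref{dini} and \eqref{rem} we obtain
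\[
\Phi[h_\infty](\theta_j,\tilde v_j)\le\Phi[h^{t_j}](\theta_j,v_j)+o(1).
\]
Adjusting the traces by Lemma \ref{bdry} ii), we conclude that $K[h_\infty]\le g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is Theorem \ref{main} iii). Assume \eqref{rate}. Since $W_i^\infty\ge\alpha|\cdot|$, for every $\delta\in(0,1)$ there is $c_\delta$ with
\[
(1-\delta)W_i^\infty-c_\delta\le W_i\le(1+\delta)W_i^\infty+c_\delta.
\]
These inequalities pass to the envelopes, and $Q^2(W_i^\infty)$ is positively $1$-homogeneous. Hence $Q^2W_i(t\xi)/t\to Q^2(W_i^\infty)(\xi)$.
\end{proof}

\appendix
\section{Two examples}

Both examples concern the energy \eqref{model}, so we write $g=g(a,b,C,D,\nu)$. The first shows that the phase cannot be frozen at jump points of $\nabla u$, even where $\chi$ is constant.

\begin{Example}\label{ex1}
Let $W_i(\xi)=\alpha_i|\xi|$ with $0<\alpha_0<\alpha_1$, and let $C-D=P\otimes\nu$. Then
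\[
g(1,1,C,D,\nu)=\min\{\alpha_1|P|,\ 2+\alpha_0|P|\}.
\]
To see this, slice an admissible pair along lines parallel to $\nu$. On almost every line, $|\nabla^2v|$ has integral at least $|P|$, and $\theta$ is either identically $1$ or jumps at least twice. This gives the lower bound. By Theorem \ref{main}, $g=\cF(1,u_{C,D,\nu};Q_\nu)$. For the upper bound, mollify $u_{C,D,\nu}$ at scale $1/n$, and take either $\chi_n\equiv1$ or $\chi_n=\mathbf 1_{\{|z\cdot\nu|>1/n\}}$.

Thus a large kink nucleates a thin layer of the softer phase. In particular, the formula $g(a,a,C,D,\nu)=(Q^2f)^\infty(a,(C-D)\otimes\nu)$ stated in \cite[Remark 4.7 iii)]{BZ} does not hold in general.
\end{Example}

The second example shows that the hypothesis of Corollary \ref{cor} cannot be omitted. The use of singular integrals to bound quasiconvex envelopes with linear growth goes back to \cite{Mu}.

\begin{Example}\label{ex2}
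Let $N=2$, $d=1$ and $Q=(-\frac12,\frac12)^2$. Put $A_0:={\rm diag}(-1,1)$, $A_1:={\rm diag}(1,1)$ and
\[
W_i(\xi):=\alpha|\xi|+\dist(\xi,\Gamma_i),\qquad\Gamma_i:=\{0\}\cup\{n!\,A_i:n\in\mathbb N\}.
\]
We claim that, for $\alpha$ small and $s$ large,
\[
g(1,1,se_2,0,e_2)<K[(Q^2f)^\infty](1,1,se_2,0,e_2).
\]

\emph{Lower bound for $K$.} Let $|\xi|=1$ and $t=n!\sqrt{n+1}$ with $n\ge7$. Every element of $\Gamma_i/t$ has norm at most $\frac12$ or at least $4$. For $\varphi\in C_c^\infty(Q)$ put
\[
I:=\int_Q\dist(\xi+\nabla^2\varphi,\Gamma_i/t)\,dz.
\]
Let $\Pi$ be the orthogonal projection onto $A_i^\perp$. Then $\int_Q|\Pi(\xi+\nabla^2\varphi)|\,dz\le I$. By Jensen's inequality $|\Pi\xi|\le I$, and so $\|\Pi\nabla^2\varphi\|_{L^1}\le2I$.

Since $A_i$ has rank two, $\Pi(\zeta\otimes\zeta)\ne0$ for $\zeta\ne0$. Hence $\nabla^2\varphi$ is obtained from $\Pi\nabla^2\varphi$ by a smooth $0$-homogeneous Fourier multiplier. Such operators are of weak type $(1,1)$, see \cite[Chapters II and III]{St}. Therefore $|\{|\nabla^2\varphi|>\frac14\}|\le cI$. Outside this set the integrand of $I$ is at least $\frac14$, so $I\ge(1-cI)/4$. Thus $I\ge c_*$ for a constant $c_*>0$ independent of $\alpha$, $n$, $\xi$ and $\varphi$.

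It follows that $(Q^2W_i)^\infty\ge c_*|\cdot|$. Admissible fields satisfy $\int_Q\nabla^2v\,dz=s\,e_2\otimes e_2$, and so $K[(Q^2f)^\infty]\ge c_*s$.

\emph{Upper bound for $g$.} Let $u_0(z):=\max\{z_2,0\}$ and $S_m:=Q\cap\{|z_2|<\frac1{2m}\}$. Let $u_m$ be the $C^1$ function of $z_2$ that equals $u_0$ outside $S_m$ and has hessian $m\,e_2\otimes e_2$ in $S_m$. The matrices $A_0,A_1$ equal $e_2\otimes e_2\mp e_1\otimes e_1$. Add to $u_m$ a rapidly oscillating function of $z_1$ with second derivative $\pm m$, cut off near $\partial S_m$. This produces $v_m\to u_0$ in $W^{1,1}$ and $\theta_m\in BV(Q;\{0,1\})$, equal to $1$ near $\partial Q$, such that
\[
\nabla^2v_m=0\ \text{ outside }S_m,\qquad\int_{S_m}|\nabla^2v_m-mA_{\theta_m}|\,dz\le\frac1m.
\]
The sequence $\{v_m\}$ is bounded in $W^{2,1}$. Adjust its traces by Lemma \ref{bdry} ii), applied with a constant phase. For some large $m$ we obtain $(\theta,v)\in\cA(1,1,e_2,0,e_2)$, with $\theta=\theta_m$, such that
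\[
\int_Q\dist(\nabla^2v,\{0,mA_\theta\})\,dz\le c_*/4.
\]
Fix $\alpha$ so small that $\alpha\int_Q|\nabla^2v|\,dz\le c_*/4$. Testing $K[f^t]$ with $(\theta,sv)$ along $t=n!/(sm)\to\infty$, we deduce from \eqref{gdef} that
\[
g(1,1,se_2,0,e_2)\le\frac{c_*s}2+|D\theta|(Q).
\]
This is smaller than $c_*s$ for large $s$, which proves the claim.
\end{Example}

\end{document}
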